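\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sad}{\mathrm{sa}_d}
\newcommand{\rmin}{r_{\min}}
\newcommand{\boR}{B_{\rmin}^{R}}

\begin{document}

\title{A short proof of asymptotic normality for second-order statistics of a spatial point process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Orthogonal series estimators of the pair correlation function are sums over close pairs of points. Jalilian, Guan and Waagepetersen state a central limit theorem for such sums under a mixing condition with exponent $d+\varepsilon$ and a moment condition of order $2+\lceil\eta\rceil$. The standard theory for mixing random fields applies when $\varepsilon\lceil\eta\rceil>2d$. In this paper we replace that theory by one telescoping identity, which gives a short and self-contained proof. A further argument extends the result to $\varepsilon\lceil\eta\rceil>3d/2$. The original statement imposes no relation between $\varepsilon$ and $\eta$, but a Cox process shows that it fails whenever $\varepsilon\lceil\eta\rceil\le 3d/2$. We thus prove the theorem for every pair of parameters for which it is true.
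\end{abstract}

\section{Introduction}

Many estimators of second-order characteristics of a spatial point process are weighted sums over pairs of observed points. Theorem~1 of \citet{JGW} asserts asymptotic normality of such sums and is the basis of the distribution theory for their orthogonal series estimator. Results of this kind are usually derived from the central limit theorem of \citet{Bol} or its non-stationary versions \citep{Guy,Kar,BW}.

Bolthausen's argument is the simplest earlier proof that we know. It has four stages. The summands are truncated; a neighbourhood radius is tuned to the sample size and the mixing rate; three error terms are bounded, one of them a sum of covariances over four indices; and a tightness argument with Stein's characterization identifies the limit.

In this paper we dispense with these stages. If $\varphi$ is the characteristic function of the standardized statistic, we write $\varphi'(t)+t\varphi(t)$ exactly as a sum over two indices and bound it in the same way as a variance. The only result quoted is Davydov's covariance inequality. This proof, in Section~\ref{sec:short}, covers all mixing rates to which the standard theory applies.

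The original theorem is stated for slower rates too, and there it needs a correction. Sections~\ref{sec:slow} and~\ref{sec:counter} settle all of these remaining cases, the first by a proof and the second by a counterexample. Neither is needed for Section~\ref{sec:short}. We refer throughout to the arXiv version of \citet{JGW}. We have not had access to the supplement containing its proof, so our comparison is with the random field proofs cited above.

\section{Background}

\subsection{Spatial point processes}

Let $X$ be a point process on $\RR^d$ with intensity function $\rho$, and let $N(B)$ be its number of points in $B$. The normalized joint intensities $g^{(k)}$ are determined by the Campbell formula
\begin{equation}\label{eq:campbell}
E\sum_{u_1,\ldots,u_k\in X}^{\neq}\frac{F(u_1,\ldots,u_k)}{\rho(u_1)\cdots\rho(u_k)}
=\int F\,g^{(k)}\,\dd u_1\cdots\dd u_k,\qquad F\ge0,
\end{equation}
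where the points in the sum are distinct. As in \citet{JGW}, the pair correlation function $g=g^{(2)}$ is isotropic, and $g^{(3)}$ and $g^{(4)}$ are translation invariant. Section~\ref{sec:short} does not use these invariances.

\subsection{Mixing and covariance inequalities}

Write $|B|$ for the volume of a Borel set $B$, $\F_X(B)$ for the $\sigma$-field generated by $X\cap B$, and $\D$ for the distance between sets in the maximum norm. The mixing coefficient $\alpha_X(m;a,\infty)$ is the supremum of $|\pr(E_1\cap E_2)-\pr(E_1)\pr(E_2)|$ over all $E_1\in\F_X(B_1)$ and $E_2\in\F_X(B_2)$ with $|B_1|\le a$ and $\D(B_1,B_2)\ge m$.

For such sets, let $U$ be $\F_X(B_1)$-measurable and $V$ be $\F_X(B_2)$-measurable. The inequality of \citet{Dav68}, see also \citet[Section~1.2.2]{Dou}, states that
\begin{equation}\label{eq:dav}
|\cov(U,V)|\le c\,\alpha_X(m;a,\infty)^{1-1/b-1/b'}\|U\|_b\|V\|_{b'}
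\end{equation}
for $b,b'\in(1,\infty]$ with $1/b+1/b'<1$. Here $\|\cdot\|_b$ is the $L^b$ norm and $c$ is an absolute constant. Taking real and imaginary parts extends \eqref{eq:dav} to complex variables, with $\cov(U,V)=E(UV)-E(U)E(V)$. If $U$ and $V$ take values in $[0,1]$, then writing $U=\int_0^1\I(U>x)\dd x$, and likewise for $V$, gives
\begin{equation}\label{eq:01}
|\cov(U,V)|\le\alpha_X(m;a,\infty).
\end{equation}

\subsection{Related methods}

The use of a differential equation for the characteristic function is due to \citet{Tik}, building on \citet{Ste}. Telescoping over growing neighbourhoods of a site is familiar from work on rates of normal approximation \citep{Sun,LS}, which uses longer decompositions and is the closest precedent for our identity. A related expansion, one summand at a time, occurs in the Lindeberg argument of \citet{Ded} for stationary fields. Our simplification is to telescope only once and to match each resulting term with one term of the variance.

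For random sequences it is well known that a central limit theorem requires a balance between moments and mixing rates \citep{Dav73,Her,Bra}. Our counterexample uses the same mechanism as those works: rare events carry most of the variance.

\section{Asymptotic normality}

\subsection{Setting}

The observation windows are $W_n=\times_{i=1}^d[-na_i,na_i]$ with all $a_i>0$. For $\rmin\ge0$ and $R>0$, put $\boR=\{h:\rmin<\|h\|<\rmin+R\}$ and $e_n(h)=|W_n\cap(W_n-h)|/|W_n|$. Given even measurable functions $f_n:\RR^d\to\RR$, the statistic of interest is
\[
S_n=\frac{1}{\sad|W_n|}\sum_{\substack{u,v\in X\cap W_n\\ v-u\in\boR}}^{\neq}
\frac{f_n(v-u)}{\rho(u)\rho(v)e_n(v-u)},
\]
where $\sad$ is the area of the unit sphere. Let $\tau_n^2=|W_n|\var(S_n)$. We only consider $n$ so large that $e_n\ge1/2$ on $\boR$.

\subsection{Conditions and results}

We keep the conditions and labels of \citet{JGW}:
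\begin{enumerate}
\item[V1] The intensity satisfies $0<\rho_{\min}\le\rho(u)\le\rho_{\max}<\infty$ on $\RR^d$.
\item[N1] For some $s,\varepsilon>0$, $\alpha_X(m;(s+2R)^d,\infty)=O(m^{-d-\varepsilon})$.
\item[N2] For some $\eta>0$, the functions $g^{(k)}$, $2\le k\le2(2+\lceil\eta\rceil)$, are bounded.
\item[N3] $\liminf_{n\to\infty}\tau_n^2>0$.
\item[N4] The functions $f_n$ are bounded on $\boR$, uniformly in $n$.
\end{enumerate}

\begin{theorem}\label{thm:clt}
If V1 and N1--N4 hold with $\varepsilon\lceil\eta\rceil>3d/2$, then
\[
\tau_n^{-1}|W_n|^{1/2}\{S_n-E(S_n)\}\stackrel{D}{\longrightarrow}N(0,1).
\]
\end{theorem}

The inequality between $\varepsilon$ and $\eta$ is absent from the original statement. It cannot be omitted or relaxed.

\begin{theorem}\label{thm:counter}
For all $d\ge1$ and $\varepsilon,\eta>0$ with $\varepsilon\lceil\eta\rceil\le3d/2$, there is a stationary isotropic Cox process for which, with $f_n=1$ and $W_n=[-2n,2n]^d$, conditions V1 and N1--N4 hold but the conclusion of Theorem~\ref{thm:clt} fails.
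\end{theorem}

The inequality can always be arranged if each $g^{(k)}$, $k\ge2$, is bounded, or if the mixing coefficient decays faster than every power. Corollaries~1 and~2 of \citet{JGW}, on the estimated coefficients and the orthogonal series estimator, are applications of the theorem to particular $f_n$. They follow as before once the inequality is included among their assumptions.

\section{The short proof}\label{sec:short}

Write $q=\lceil\eta\rceil$, $p=q+2\ge3$ and $\alpha(m)=\alpha_X(m;(s+2R)^d,\infty)$. The letter $c$ denotes positive constants that may change from line to line. They do not depend on $n$ or on the indices, distances and truncation levels introduced below.

\subsection{Decomposition of $S_n$}

Partition $\RR^d$ into a grid of cubes of side $\delta$, where $4\delta^d=(s+2R)^d$. Thus $\alpha$ applies to any union of four cubes. Let $J$ be the set of ordered pairs $j=(C,C')$ of cubes with $\D(C,C')\le\rmin+R$, and let $J_n$ consist of those for which both cubes meet $W_n$. Put $B_j=C\cup C'$ and $d_{jk}=\D(B_j,B_k)$. The $B_j$ have bounded diameters and the $d_{jk}$ are multiples of $\delta$, with
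\begin{equation}\label{eq:count}
\#J_n\le c|W_n|,\qquad \#\{k\in J:d_{jk}=r\}\le c(1+r)^{d-1}.
\end{equation}

For measurable $F$ with $|F|\le1$, define the $\F_X(B_j)$-measurable variable
\[
H_j=\sum_{u\in X\cap C,\;v\in X\cap C'}^{\neq}\frac{F(u,v)}{\rho(u)\rho(v)}.
\]
By V1, $|H_j|\le cN(B_j)^2$. The factorial moments of $N(B_j)$ up to order $2p$ are bounded by \eqref{eq:campbell}, V1 and N2. Hence $\|H_j\|_p\le c$.

In sums over $J_n$ we always take
\[
F(u,v)=\I(u,v\in W_n,\ v-u\in\boR)\,f_n(v-u)/\{\sad\, e_n(v-u)\}.
\]
By N4 we have $|F|\le1$ after dividing all $f_n$ by one constant. Then $|W_n|S_n=\sum_{j\in J_n}H_j$, and by N3 this sum has variance $|W_n|\tau_n^2\ge|W_n|/c$ for large $n$.

\subsection{The characteristic function}

\begin{lemma}\label{lem:clt}
Assume N1, and let $3\le b<\infty$ satisfy $\zeta=(d+\varepsilon)(1-2/b)-d>0$. For each $n$, let $Y_j$, $j\in J_n$, be real, centred and $\F_X(B_j)$-measurable with $\|Y_j\|_b\le c$. If $\sigma^2=\var(\sum_jY_j)\ge|W_n|/c$ for large $n$, then $T=\sigma^{-1}\sum_jY_j$ converges in distribution to $N(0,1)$.
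\end{lemma}

\begin{proof}
Let $\varphi(t)=E(e^{\ii tT})$, with $t$ in a fixed bounded interval containing $0$. For each $j$, list the indices $k\in J_n$ in order of non-decreasing $d_{jk}$, and let $T_{jk}$ be the sum of $Y_l/\sigma$ over the indices $l$ listed after $k$. Removing the summands of $T$ one at a time gives
\[
e^{\ii tT}-1=\sigma^{-1}\sum_kZ_ke^{\ii tT_{jk}},\qquad Z_k=\sigma(e^{\ii tY_k/\sigma}-1).
\]
Insert this into the $j$th term of $\varphi'(t)=\ii\sigma^{-1}\sum_jE(Y_je^{\ii tT})$. Since $E(Y_j)=0$ and $\sigma^2=\sum_{j,k}E(Y_jY_k)$, we obtain
\begin{equation}\label{eq:identity}
\varphi'(t)+t\varphi(t)=\frac{\ii}{\sigma^2}\sum_{j,k}\Delta_{jk},\qquad
\Delta_{jk}=E(Y_jZ_ke^{\ii tT_{jk}})-\ii tE(Y_jY_k)E(e^{\ii tT}).
\end{equation}
Fix $m\ge1$.

Suppose $d_{jk}>m$. Both $Y_k$ and $Z_ke^{\ii tT_{jk}}$ depend only on points at distance at least $d_{jk}$ from $B_j$, and $|Z_k|\le|tY_k|$. As $Y_j$ is centred, \eqref{eq:dav} with $b'=b$ bounds both terms of $\Delta_{jk}$ and gives
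\[
|\Delta_{jk}|\le c\,d_{jk}^{-d-\zeta}.
\]

Suppose $d_{jk}\le m$. Let $T^*$ be the sum of $Y_l/\sigma$ over all $l$ with $d_{jl}>m$ and $d_{kl}>m$. Each of $T$ and $T_{jk}$ differs from $T^*$ by at most $cm^d$ summands, and hence by at most $cm^d/\sigma$ in $L^3$. Also $|Z_k-\ii tY_k|\le t^2Y_k^2/\sigma$. By H\"older's inequality, replacing $Z_k$ by $\ii tY_k$, and then $T$ and $T_{jk}$ by $T^*$, changes $\Delta_{jk}$ by at most $cm^d/\sigma$. What remains is $\ii t\,\cov(Y_jY_k,e^{\ii tT^*})$. Since $B_j\cup B_k$ consists of at most four cubes, \eqref{eq:dav} with exponents $b/2$ and $\infty$ gives
\[
|\Delta_{jk}|\le c\,(m^d/\sigma+m^{-d-\zeta}).
\]

Summing these two bounds in \eqref{eq:identity} by means of \eqref{eq:count},
\[
|\varphi'(t)+t\varphi(t)|\le c\,(m^{2d}/\sigma+m^{-\zeta}).
\]
Let $n\to\infty$ and then $m\to\infty$. The derivative of $e^{t^2/2}\varphi(t)$ thus tends to zero uniformly on bounded intervals. As $\varphi(0)=1$, it follows that $\varphi(t)\to e^{-t^2/2}$.
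\end{proof}

Take $Y_j=H_j-E(H_j)$ and $b=p$. Then $T$ is the statistic in Theorem~\ref{thm:clt}, and $\zeta>0$ is equivalent to $\varepsilon q>2d$. This proves Theorem~\ref{thm:clt} for $\varepsilon q>2d$. That is exactly the range in which N1 guarantees the condition $\sum_mm^{d-1}\alpha(m)^{1-2/p}<\infty$ of Bolthausen's theorem.

\section{Slower mixing rates}\label{sec:slow}

We now assume only $\varepsilon q>3d/2$. Lemma~\ref{lem:clt} applies to bounded summands for every $\varepsilon>0$, since $b$ can then be taken as large as we like. It therefore suffices to find a bounded approximation of the $H_j$ whose error has small variance. The gain over Section~\ref{sec:short} arises because N1 restricts only the volume of the first set, which may consist of many small, scattered pieces.

\subsection{A bounded approximation}

For an integer $M\ge1$, cut each cube into $M$ slabs of equal volume. This splits $H_j$ into $M^2$ terms according to the slabs containing $u$ and $v$. Each term depends only on $X\cap D$, where $D$ is the union of its two slabs, so $|D|\le2\delta^d/M$. Multiply each term by $\I\{N(D)<2p\}$ and call the resulting sum $A_j^M$. Then $|A_j^M|\le cM^2$. Put $A_j^0=0$ and $G_j^M=H_j-A_j^M$ for $M\ge0$.

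On the event $N(D)\ge2p$, the power $N(D)^{2p}$ is at most a constant times the falling factorial of order $2p$. So $E[N(D)^{2p}\I\{N(D)\ge2p\}]\le cM^{-2p}$ by \eqref{eq:campbell}, and Minkowski's inequality gives $\|G_j^M\|_b\le cM^{2-2p/b}$ for $1\le b\le p$. Taking $b=p$ and $b=p/(p-1)$, we find for $M\ge1$ and any $Z\in L^p$ that
\begin{equation}\label{eq:rest}
\|G_j^M\|_p+\|A_j^M\|_p\le c,\qquad|\cov(G_j^M,Z)|\le cM^{-2q}\|Z\|_p.
\end{equation}

\begin{lemma}\label{lem:dust}
Fix $r>0$ and $1\le M'\le M$. For all but finitely many $(j,k)\in J^2$ with $d_{jk}=r$,
\[
\sup_{|F|\le1}|\cov(A_j^M,A_k^{M'})|\le cM^3r^{-d-\varepsilon}.
\]
\end{lemma}

\begin{proof}
Let $U$ be one of the $M^2$ terms of $A_j^M$, and let $V=A_k^{M'}/M^2$. Both are bounded by $c$ and have $L^1$ norm at most $cM^{-2}$. By passing to positive and negative parts and dividing by a constant, we may suppose that they take values in $[0,1]$ and have means at most $1/(4M)$. Put $\beta=\alpha(r)+r^{-d-\varepsilon}$. It suffices to show that, apart from finitely many $(j,k)$, all such $U,V$ satisfy $|\cov(U,V)|\le2\beta/M$.

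Suppose not. Then for any $\ell\ge r$ we can choose violating pairs $(U_i,V_i)$, $i=1,\ldots,M$, whose covariances have the same sign and whose sets $B_j\cup B_k$ are at mutual distances at least $\ell$. The numbers
\[
x_i=E\{(1-U_i)(1-V_i)\},\qquad y_i=E(1-U_i)E(1-V_i)
\]
are at least $1-1/(2M)$, and $x_i-y_i=\cov(U_i,V_i)$. Exchanging one factor at a time gives
\[
\Big|\prod_ix_i-\prod_iy_i\Big|\ge\frac12\sum_i|x_i-y_i|>\beta.
\]
Let $P=\prod_i(1-U_i)$ and $Q=\prod_i(1-V_i)$. By repeated use of \eqref{eq:01}, each of $E(PQ)$, $E(P)$ and $E(Q)$ factorizes over $i$ with an error of at most $M\alpha(\ell)$. Hence $|\cov(P,Q)|\ge\beta-3M\alpha(\ell)$. But $P$ depends on a set of volume at most $2\delta^d$, at distance at least $r$ from the set on which $Q$ depends. So $|\cov(P,Q)|\le\alpha(r)<\beta$, a contradiction for large $\ell$.
\end{proof}

\subsection{Variance of the remainder}

Put $\gamma=(2q\varepsilon-3d)/(2q+3)>0$. For $d_{jk}=r\ge\delta$, let $L=\lceil r^{(d+\varepsilon)/(2q+3)}\rceil$, so that $L^{-2q}+L^3r^{-d-\varepsilon}\le cr^{-d-\gamma}$. With finitely many exceptional pairs $(j,k)$ for each $r$, we then have
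\begin{equation}\label{eq:decay}
\sup_{|F|\le1}|\cov(G_j^M,G_k^M)|\le cr^{-d-\gamma},\qquad M\ge0.
\end{equation}
For $M>L$ this follows from \eqref{eq:rest}. For $M\le L$, substitute $G^M=G^L+A^L-A^M$ in both arguments. The terms involving $G^L$ are bounded by \eqref{eq:rest}, and the others by Lemma~\ref{lem:dust}.

For $M=0$, where $G_j^0=H_j$, there are no exceptions. Indeed, by \eqref{eq:campbell}, $\cov(H_j,H_k)$ is the integral of
\[
F(u,v)F(u',v')\{g^{(4)}(u,v,u',v')-g(u,v)g(u',v')\}
\]
over the product of the four cubes. By translation invariance, the supremum in \eqref{eq:decay} is unchanged when $j$ and $k$ are shifted by the same grid vector. One exception would therefore give infinitely many. It follows from \eqref{eq:count} that
\begin{equation}\label{eq:linear}
\var\Big(\sum_{k\in I}H_k\Big)\le c\,\#I,\qquad I\subseteq J_n.
\end{equation}

Now fix $M,m\ge1$ and expand $\var(\sum_{j\in J_n}G_j^M)$ into covariances. By symmetry, the pairs with $d_{jk}>m$ contribute
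\[
\sum_j\sum_{k:\,d_{jk}>m}\big\{\cov(H_j,H_k)-2\cov(A_j^M,H_k)+\cov(A_j^M,A_k^M)\big\}.
\]
For each $j$, the first terms sum in absolute value to at most $cm^{-\gamma}$ by \eqref{eq:decay}, and the last to at most $cM^4m^{-\varepsilon}$ by \eqref{eq:dav}. For the middle terms, \eqref{eq:linear} and \eqref{eq:dav} with exponents $\infty$ and $2$ give
\[
\Big|\cov\Big(A_j^M,\sum_{k:\,r<d_{jk}\le2r}H_k\Big)\Big|\le cM^2\alpha(r)^{1/2}r^{d/2}\le cM^2r^{-\varepsilon/2}.
\]
The sum of these bounds over $r=m,2m,4m,\ldots$ is at most $cM^2m^{-\varepsilon/2}$.

To the pairs with $d_{jk}\le m$ we apply both \eqref{eq:rest} and \eqref{eq:decay}. The finitely many exceptions contribute an amount that is bounded in $n$. Letting $n\to\infty$ and then $m\to\infty$ yields
\begin{equation}\label{eq:small}
\limsup_{n\to\infty}\frac{1}{|W_n|}\var\Big(\sum_{j\in J_n}G_j^M\Big)\le c\sum_{l=1}^\infty l^{d-1}\min(M^{-2q},l^{-d-\gamma}).
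\end{equation}
By dominated convergence, the right hand side tends to zero as $M\to\infty$.

Let $T$ and $T^M$ be the standardized versions of $\sum_{j\in J_n}H_j$ and $\sum_{j\in J_n}A_j^M$. For each large fixed $M$, N3 and \eqref{eq:small} give the variance condition of Lemma~\ref{lem:clt}, so $T^M$ is asymptotically $N(0,1)$. Moreover,
\[
\|T-T^M\|_2^2\le\frac{4}{|W_n|\tau_n^2}\var\Big(\sum_{j\in J_n}G_j^M\Big).
\]
Thus $\limsup_n|E(e^{\ii tT})-e^{-t^2/2}|\le|t|\limsup_n\|T-T^M\|_2$, which tends to zero as $M\to\infty$. This completes the proof of Theorem~\ref{thm:clt}.

\section{A counterexample}\label{sec:counter}

\subsection{Construction}

To prove Theorem~\ref{thm:counter} we may take $\varepsilon=3d/(2q)$, since N1 then also holds for all smaller $\varepsilon$. Define
\[
r_k=2^k,\qquad h_k=(k^{-2/3}r_k^{\varepsilon})^{1/3},\qquad\lambda_k=r_k^{-2d-\varepsilon}/h_k,
\]
so that
\begin{equation}\label{eq:param}
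\lambda_kr_k^dh_k=r_k^{-d-\varepsilon},\qquad
\lambda_kr_k^dh_k^{2p}=k^{-2/3-4q/9}\le k^{-10/9},\qquad
\lambda_kr_k^{2d}h_k^4=k^{-2/3}.
\end{equation}
Let $\K=\bigcup_{i\ge1}\{K_i+1,\ldots,2K_i\}$, where the integers $K_{i+1}\ge2K_i$ are chosen below. We take $K_1$ so large that $h_k\ge1$ and $r_k\ge2(\rmin+R)$ for $k>K_1$. The constants $c$ do not depend on $\K$.

Let $\Phi_k$, $k\in\K$, be independent Poisson processes with intensities $\lambda_k$. Independently for each $y\in\Phi_k$, generate a cluster, namely a Poisson process of intensity $h_k$ on the ball $B(y,r_k)$. Let $X$ be the union of all clusters and an independent Poisson process of unit intensity. This is a stationary isotropic Cox process driven by
\[
\Lambda(u)=1+\sum_{k\in\K}h_k\,\#\{\Phi_k\cap B(u,r_k)\}.
\]

\subsection{Verification of the conditions}

The intensity is constant, positive and finite by \eqref{eq:param}, so V1 holds. Condition N4 is trivial. For $2\le l\le2p$, the joint cumulant of $\Lambda(u_1),\ldots,\Lambda(u_l)$ is
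\[
\kappa(u_1,\ldots,u_l)=\sum_{k\in\K}\lambda_kh_k^l\,|B(u_1,r_k)\cap\cdots\cap B(u_l,r_k)|,
\]
which is non-negative, and bounded by \eqref{eq:param}. The joint intensity $\rho^{(l)}=E\{\Lambda(u_1)\cdots\Lambda(u_l)\}$ is a sum, over partitions, of products of cumulants. This gives N2.

For N1, let $\D(B_1,B_2)\ge m$. The clusters form a Poisson process of finite sets, so deleting those that meet both $B_1$ and $B_2$ makes the two restrictions of $X$ independent. Any such cluster has $2r_k\ge m$ and a point in $B_1$. The probability that one exists is therefore at most
\[
c|B_1|\sum_{k:\,2r_k\ge m}\lambda_kr_k^dh_k\le c|B_1|m^{-d-\varepsilon}.
\]
Hence N1 holds for every $s$.

For N3, note that $|W_n|S_n$ is a constant multiple of $P_n=\sum^{\neq}_{u,v\in X}F_n(u,v)$, where $F_n(u,v)=\I(u,v\in W_n,\ v-u\in\boR)/e_n(v-u)$. Since all cumulants are non-negative,
\[
\rho^{(4)}(u,v,u',v')-\rho^{(2)}(u,v)\rho^{(2)}(u',v')\ge\kappa(u,v,u',v').
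\]
Discarding from $P_n^2$ the terms with fewer than four distinct points, we get
\begin{align}
\var(P_n)&\ge\sum_{k\in\K}\lambda_kh_k^4\int_{\RR^d}\Big\{\int_{B(y,r_k)^2}F_n(u,v)\,\dd u\,\dd v\Big\}^2\dd y\nonumber\\
&\ge\frac{n^d}{c}\sum_{k\in\K:\,r_k\le n}k^{-2/3}.\label{eq:lower}
\end{align}
The last step uses \eqref{eq:param} and the fact that the inner integral is at least $r_k^d/c$ when $y\in[-n,n]^d$ and $r_k\le n$. Thus N3 holds.

\subsection{Failure of asymptotic normality}

Let $P_n^{(i)}$ be the value of $P_n$ after all clusters with $k>K_i$ are deleted. The law of the remaining process is determined by $K_1,\ldots,K_{i-1}$. It has a finite range of dependence and bounded joint intensities, so $\var(P_n^{(i)})\le C_in^d$ for all large $n$, where $C_i$ does not depend on $K_i$. Choose $K_i\ge(iC_i)^3$ inductively, so large that this bound holds at $n=4^{K_i}$.

For this $n$, \eqref{eq:lower} gives $\var(P_n)\ge n^dK_i^{1/3}/c$, and hence $\var(P_n^{(i)})/\var(P_n)\le c/i$. Since $n\le r_k^2$ for $k>K_i$, counting the deleted balls that meet $W_n$ gives
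\[
\pr(P_n\ne P_n^{(i)})\le c\sum_{k>K_i}\lambda_k(n+r_k)^d\le c\sum_{k>K_i}r_k^{-\varepsilon}\longrightarrow0.
\]
By Chebyshev's inequality, $\{P_n-E(P_n^{(i)})\}/\var(P_n)^{1/2}$ tends to zero in probability along $n=4^{K_i}$. Along this subsequence, the standardized statistic therefore differs from a non-random sequence by a term that tends to zero in probability. It cannot converge to $N(0,1)$, which proves Theorem~\ref{thm:counter}.

\end{document}
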